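\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\VDW}{V_{\rm DW}}
\newcommand{\hMF}{h_{\rm MF}}
\newcommand{\EH}{E^{\rm H}}
\newcommand{\Eb}{E^{\rm Bog}}
\newcommand{\Etwo}{E_{2\text{-mode}}}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Bosons in a double well and the uncertainty principle]
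{Bosons in a double well: energy and number squeezing from the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Olgiati, Rougerie and Spehner on $N$ mean-field bosons
in two distant potential wells. It states that (i) the ground state energy is the two-mode
energy plus one Bogoliubov correction per well, up to $o(1)$, and (ii) the population imbalance
between the wells has variance $o(N)$. We obtain the energy lower bound from the uncertainty
principle, and the variance bound from the remainder in the same inequality. The argument
covers every value of the coupling constant and every rate of separation of the wells, which
removes two assumptions from the original theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $N$ bosons in a fixed trap, with a pair interaction of strength $1/N$, the ground state
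energy is known up to $o(1)$. Hartree theory gives the term of order $N$ and Bogoliubov theory
the term of order one \cite{Sei,GS,LNSS}. These results rely on a spectral gap above the
condensate. The gap closes when the trap consists of two wells whose distance $L$ grows with
$N$. This is the case for
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\big(-\Delta_j+\VDW(x_j)\big)+\frac{\lambda}{N-1}\sum_{i<j}w(x_i-x_j),
\end{equation}
with $\VDW$ as in \eqref{eq:VDW} below. Each well then hosts one low-energy orbital, $u_1$ or
$u_2$, and the repulsion penalizes any difference between their occupation numbers $\cN_1$ and
$\cN_2$.

Rougerie and Spehner \cite{RouSpe} treated the regime in which tunneling between the wells is
negligible. Olgiati, Rougerie and Spehner \cite{ORS} included tunneling (see also the review
\cite{Olg}). They proved that the ground state energy $E(N)$ and the ground state $\Psi$ satisfy
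\[
\boxed{E(N)=\Etwo+\Eb+o(1)}\qquad\text{and}\qquad
\boxed{\big\langle\Psi,(\cN_1-\cN_2)^2\Psi\big\rangle=o(N).}
\]
Here $\Etwo$ is the least energy available with the orbitals $u_1,u_2$ alone, and $\Eb$ is a sum
of two Bogoliubov energies. The second statement is called number squeezing: independent
particles would give a variance of order $N$. In \cite{ORS} the coupling $\lambda$ is small and
the tunneling energy is a negative power of $N$.

The proof in \cite{ORS}, the only one we know of, maps the $N$-body space to a space of
excitations that records $\cN_1-\cN_2$. The Hamiltonian is then expanded in linear, quadratic,
cubic and quartic terms. Some linear terms are not a priori small. They are removed by shifting
the creation and annihilation operators, which perturbs the commutation relations and produces a
negative multiple of $\lambda^2(\cN_1-\cN_2)^2/N$. Smallness of $\lambda$ serves to absorb this
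term.

Our lower bound does not expand the interaction. We keep it as a sum of squares of density
fluctuations, and apply the uncertainty principle to these and to the quadratures of the excited
modes. The commutators are one-body observables, so their expectations are needed to leading
order only. This yields $\Eb$ with a non-negative remainder, and the remainder controls the
variance for every $\lambda>0$. For the upper bound, a fixed vector of excitations on top of a
single condensate is enough.

Several ingredients are borrowed. The energy cutoff and the pairing of each excited mode with
the condensate of its own well come from \cite{ORS}. Writing the interaction as a square is
Onsager's argument, used as in \cite{Sei,GS}, and the centered interaction appears for instance
in \cite{BPS}. The second moment bound is a crude version of the commutator argument of
\cite{Nam,NN}. The trial states are those of \cite{LNSS}. Lower bounds by completing a square
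with approximately bosonic operators go back at least to \cite{LS}. Uncertainty relations for
several observables are classical \cite{Rob,Hol}, and they were applied to density fluctuations
of Bose gases in \cite{PS}. Our contribution is the use of such a relation, with its remainder,
in Section~\ref{sec:lower}.

\section{Main statements}

\subsection{The double well Hamiltonian}

The operator \eqref{eq:HN} acts on $\gH^N=L^2_{\rm sym}(\R^{dN})$, with $d\in\{1,2,3\}$. The data
are those of \cite{ORS}.

\begin{assumption}[\textbf{Interaction}]\label{as:w}\mbox{}\\
The function $w\not\equiv0$ is radial, bounded and compactly supported, with $w\ge0$ and
$\widehat w\ge0$.
\end{assumption}

\begin{assumption}[\textbf{Trap}]\label{as:V}\mbox{}\\
For a fixed $s\ge2$ and $x_L=(L/2,0,\dots,0)$,
\begin{equation}\label{eq:VDW}
\VDW(x)=\min\big\{|x-x_L|^s,\,|x+x_L|^s\big\}.
\end{equation}
\end{assumption}

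Since $w$ is bounded and $\widehat w\geq0$, the function $\widehat w$ is integrable. We may thus
take $w$ continuous, and $w(0)>0$. The lowest eigenvalue $E(N)$ of $H_N$ is simple, with a
positive normalized eigenfunction $\Psi$ \cite[Section~XIII.12]{RS}. In particular $\Psi$ is
invariant under the reflection of all particles in the hyperplane $\{x_1=0\}$. We write
$\langle\,\cdot\,\rangle$ for expectations in $\Psi$.

\medskip
\noindent\textbf{One-body modes.}
Let $\EH$ be the minimum of the Hartree energy
$N^{-1}\langle u^{\otimes N},H_Nu^{\otimes N}\rangle$ over normalized $u$, and let $u_+>0$ be the
minimizer. It is the ground state of
\begin{equation}\label{eq:hMF}
\hMF=-\Delta+\VDW+\lambda\,w*u_+^2,\qquad\text{with eigenvalue}\quad
\mu_+=\EH+\frac\lambda2\langle u_+^2,w*u_+^2\rangle .
\end{equation}
We complete it to a real orthonormal eigenbasis $u_+,u_-,u_3,u_4,\dots$, with eigenvalues
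$\mu_+,\mu_-,\mu_3,\dots$, chosen as in Theorem~\ref{thm:onebody}. For $\alpha\ge1$ put
\begin{equation}\label{eq:modes}
u_1=\frac{u_++u_-}{\sqrt2},\quad u_2=\frac{u_+-u_-}{\sqrt2},\quad
u_{r,\alpha}=\frac{u_{2\alpha+1}+u_{2\alpha+2}}{\sqrt2},\quad
u_{\ell,\alpha}=\frac{u_{2\alpha+1}-u_{2\alpha+2}}{\sqrt2}.
\end{equation}
For large $L$, the functions $u_1,u_{r,\alpha}$ live in the right well and $u_2,u_{\ell,\alpha}$
in the left one. Let $P$, $P_r$, $P_\ell$ be the orthogonal projections onto the spans of
$\{u_1,u_2\}$, $\{u_{r,\alpha}\}_\alpha$, $\{u_{\ell,\alpha}\}_\alpha$, and set
\[
Q=1-P,\qquad h=\hMF-\mu_+\ge0 .
\]

\subsection{Second quantization and effective energies}

For a one-body operator $A$, let $\dG(A)$ be the sum of its copies acting on each of the $N$
variables. With $a^\dagger(u),a(u)$ the usual creation and annihilation operators, we set
$\cN_u=a^\dagger(u)a(u)$ and $\cN_\perp=\dG(Q)$. We abbreviate $a_i=a(u_i)$ and
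$\cN_i=\cN_{u_i}$ for $i\in\{1,2,+,-\}$. Note that
$\cN_1-\cN_2=a_+^\dagger a_-+a_-^\dagger a_+$.

\medskip
\noindent\textbf{Two-mode energy.} This is
\[
\Etwo=\inf\big\{\langle\psi,H_N\psi\rangle:\ \psi\in P^{\otimes N}\gH^N,\ \|\psi\|=1\big\}.
\]

\noindent\textbf{Bogoliubov energy.} For $D\geq0$ with a basis of eigenvectors and $K\ge0$ of
trace class, let
\begin{equation}\label{eq:B}
\cB(D,K)=\frac12\tr\Big[\sqrt{D^2+2\lambda D^{1/2}KD^{1/2}}-D-\lambda K\Big].
\end{equation}
The trace is finite by Lemma~\ref{lem:trunc}. For $j=1,2$, let $K_{jj}$ be the operator with
kernel $\frac12u_j(x)w(x-y)u_j(y)$. Then, with traces over the ranges of $P_r$ and $P_\ell$,
\begin{equation}\label{eq:Ebog}
\Eb=\cB(P_rhP_r,\,P_rK_{11}P_r)+\cB(P_\ell hP_\ell,\,P_\ell K_{22}P_\ell).
\end{equation}

\subsection{Main theorem}

\begin{theorem}[\textbf{Number squeezing and energy at any coupling}]\label{thm:main}\mbox{}\\
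Under Assumptions~\ref{as:w} and~\ref{as:V}, fix any $\lambda>0$ and let $L=L(N)\to\infty$ as
$N\to\infty$. Then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\big\langle(\cN_1-\cN_2)^2\big\rangle=0
\qquad\text{and}\qquad
\lim_{N\to\infty}\big|E(N)-\Etwo-\Eb\big|=0 .
\end{equation}
\end{theorem}

We add three remarks.

\medskip
\noindent\textbf{1.} This contains the main theorem of \cite{ORS}. That theorem assumes in
addition that $\lambda\le\lambda_0$, and that the tunneling parameter
$T=\exp\big(-2(L/2)^{1+s/2}/(1+s/2)\big)$ behaves as $N^{-\delta}$ for some $\delta>0$. Its
authors expected the condition on $\lambda$ to be unnecessary. The condition $w\not\equiv0$ is
implicit there, since squeezing fails without interaction.

\medskip
\noindent\textbf{2.} Apart from textbook facts, the only result we quote is
Theorem~\ref{thm:onebody}, from \cite{OR}. It is a qualitative statement on the one-body
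operator $\hMF$, and it is already needed to choose the modes in \eqref{eq:Ebog}. We use no
lemma of \cite{ORS}, and none of the tunneling rates of \cite{OR}.

\medskip
\noindent\textbf{3.} As in \cite{ORS}, the limits \eqref{eq:main} come without a rate. That paper
also compares $\Etwo$ quantitatively with a Bose--Hubbard energy, in a separate proposition that
we neither use nor reprove.

\subsection{Sketch of proof}

After subtracting $N\EH$ and a bounded term, $H_N$ is the sum of $\dG(h)$ and of squares of
density fluctuations (Section~\ref{sec:squares}). To see how we use this, keep one excited mode,
with energy $\eps$ and approximate annihilator $b$, and one density fluctuation $F$. Put
$X=(b+b^\dagger)\Psi$ and $Y=(b^\dagger-b)\Psi$. The scalar products
$\langle X,Y\rangle\simeq1$ and $G:=\langle F\Psi,Y\rangle$ are expectations of commutators, and
are computed from the a priori bounds of Section~\ref{sec:apriori}. By the Cauchy--Schwarz
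inequality,
\[
\eps\|b\Psi\|^2+\frac\lambda2\|F\Psi\|^2+\frac\eps2
\simeq\frac14\Big(\eps\|X\|^2+2\lambda\|F\Psi\|^2+\eps\|Y\|^2\Big)
\gtrsim\frac12\sqrt{\eps^2+2\lambda\eps G^2},
\]
which is the square root in \eqref{eq:B}. Near equality forces $X$ and $F\Psi$ to be parallel to
$Y$, so that $F\Psi-GX\simeq0$. But $F\Psi-GX$ contains a multiple of
$N^{-1/2}(\cN_1-\cN_2)\Psi$. Hence a matching upper bound implies squeezing.
Section~\ref{sec:lower} carries this out for $M$ modes, and Section~\ref{sec:proof} supplies the
upper bound.

\medskip
\noindent\textbf{Conventions.} Throughout, $M\ge0$ is an even integer and $N$ is large enough
depending on $M$. Constants $c,C>0$ depend on neither $N$ nor $M$. An $o(1)$ tends to zero as
$N\to\infty$ at fixed $M$, uniformly in the Fourier variable $k$ introduced below. Since $H_N$
and $\Psi$ are real, we work in real Hilbert spaces. The trace and Hilbert--Schmidt norms are
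$\|\cdot\|_1$ and $\|\cdot\|_2$.

\section{The Hamiltonian as a sum of squares}\label{sec:squares}

\subsection{Centering the interaction}

Let $d\nu(k)=(2\pi)^{-d}\widehat w(k)\,dk$, an even positive measure of mass $w(0)$, and
\[
g_k(x)=\cos(k\cdot x)+\sin(k\cdot x),\qquad f_k=g_k-\langle u_+,g_ku_+\rangle .
\]
These functions are uniformly bounded, and $\langle u_+,f_ku_+\rangle=0$. Since
$g_k(x)g_k(y)=\cos(k\cdot(x-y))+\sin(k\cdot(x+y))$, we have $\int g_k(x)g_k(y)\,d\nu=w(x-y)$.
Therefore
\[
W(x,y):=\int f_k(x)f_k(y)\,d\nu=w(x-y)-w*u_+^2(x)-w*u_+^2(y)+\langle u_+^2,w*u_+^2\rangle .
\]
Summing over pairs and using \eqref{eq:hMF} gives the exact identities
\begin{align}
H_N-N\EH&=\dG(h)+\frac\lambda{N-1}\sum_{i<j}W(x_i,x_j)\label{eq:id1}\\
&=\dG(h)+\frac\lambda{2(N-1)}\int\big[\dG(f_k)^2-\dG(f_k^2)\big]\,d\nu .\label{eq:id2}
\end{align}
We also introduce
\begin{equation}\label{eq:K}
K=\int\ketbra{f_ku_+}{f_ku_+}\,d\nu,\qquad
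\kappa=\langle u_-,Ku_-\rangle=\int\langle u_+,f_ku_-\rangle^2\,d\nu .
\end{equation}
Then $K\ge0$, $Ku_+=0$ and $\tr K\le w(0)$. Between vectors orthogonal to $u_+$, the operator $K$
has the same matrix elements as the kernel $u_+(x)w(x-y)u_+(y)$.

\subsection{Energy cutoff}

List the excited modes as $v_{2\alpha-1}=u_{r,\alpha}$ and $v_{2\alpha}=u_{\ell,\alpha}$. The
well of $v_n$ is $j(n)$, equal to $1$ for odd $n$ and to $2$ for even $n$. The other well is
$j'(n)=3-j(n)$. The projections
\[
\Pi=\sum_{n=1}^M\ketbra{v_n}{v_n},\qquad \Pi_>=Q-\Pi
\]
commute with $h$. Theorem~\ref{thm:onebody} provides fixed numbers
$0<\eps_1\le\eps_2\le\cdots\to\infty$ such that
\begin{equation}\label{eq:spec}
\langle v_m,hv_n\rangle=\eps_n\delta_{mn}+o(1)\quad(m,n\le M),\qquad
h\ge cQ,\qquad h\ge\tfrac12\eps_{M+1}\Pi_> .
\end{equation}
Define, with the convention $\cB_0=0$,
\[
D=\mathrm{diag}(\eps_1,\dots,\eps_M),\qquad
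K_M=\big(\langle v_m,Kv_n\rangle\big)_{m,n=1}^M,\qquad \cB_M=\cB(D,K_M).
\]
The cost of the cutoff is measured by
\[
t_M=\int\min\Big\{1,\frac{1+|k|^2}{\eps_{M+1}}\Big\}\,d\nu .
\]
It does not depend on $N$, and it tends to zero as $M\to\infty$ by dominated convergence.

\begin{lemma}[\textbf{One-body estimates}]\label{lem:one}\mbox{}
\begin{itemize}
\item[(i)] $\|u_1u_2\|_{L^1}=o(1)$, and $\|u_{j'(n)}v_n\|_{L^1}=o(1)$ for $n\le M$.
\item[(ii)] $\kappa\ge c$.
\item[(iii)] $\tr(\Pi_>K)\le\int\|\Pi_>g_kP\|_2^2\,d\nu\le Ct_M$.
\item[(iv)] $|\Eb-\cB_M|\le C\sqrt{t_M}+o(1)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:est}.

\section{A priori estimates on the ground state}\label{sec:apriori}

For a bounded one-body operator $A$, define the vector $\xi(A)\in\gH^N$ and the number $Z$ by
\[
\xi(A)=N^{-1/2}\,\dG(A)\Psi,\qquad Z=N^{-1/2}\|(\cN_1-\cN_2)\Psi\| .
\]
The first claim of Theorem~\ref{thm:main} is that $Z\to0$.

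\begin{proposition}[\textbf{Excitations and density fluctuations}]\label{pro:apriori}
\[
\langle\cN_\perp\rangle\le C,\qquad \int\|\xi(f_k)\|^2\,d\nu\le C,\qquad
\langle\cN_\perp^2\rangle\le CN^{1/2}.
\]
\end{proposition}

\begin{proof}
Testing with $u_+^{\otimes N}$ gives $E(N)\le N\EH$. By \eqref{eq:id2} and \eqref{eq:spec},
\begin{equation}\label{eq:onsager}
H_N-E(N)\ge c\,\cN_\perp+\frac\lambda{2N}\int\dG(f_k)^2\,d\nu-C .
\end{equation}
Taking the expectation in $\Psi$ proves the first two bounds. Next, $\cN_\perp$ commutes with
$\dG(h)$. The eigenvalue equation and \eqref{eq:id1} give
\begin{align*}
2\big\langle\cN_\perp(H_N-E(N))\cN_\perp\big\rangle
&=\big\langle[\cN_\perp,[H_N,\cN_\perp]]\big\rangle\\
&=\frac\lambda{N-1}\sum_{i<j}\big\langle[Q_i+Q_j,[W(x_i,x_j),Q_i+Q_j]]\big\rangle\le CN,
\end{align*}
because $W$ is bounded. With \eqref{eq:onsager} this yields
$c\langle\cN_\perp^3\rangle\le C\langle\cN_\perp^2\rangle+CN$, hence
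$\langle\cN_\perp^3\rangle\le CN$. Finally
$\langle\cN_\perp^2\rangle^2\le\langle\cN_\perp\rangle\langle\cN_\perp^3\rangle\le CN$.
\end{proof}

The next lemma has two parts. An observable that does not connect the wells has the same mean as
in the condensate $u_+$. One that connects $u_+$ to $u_-$ detects the imbalance.

\begin{lemma}[\textbf{One-body observables}]\label{lem:obs}\mbox{}\\
Let $A$ be bounded and symmetric. Then
\begin{equation}\label{eq:mean}
\big|N^{-1}\langle\dG(A)\rangle-\langle u_+,Au_+\rangle\big|
\le2|\langle u_1,Au_2\rangle|+CN^{-1/2}\|A\| .
\end{equation}
If moreover $\langle u_+,Au_+\rangle=0$, then
\begin{equation}\label{eq:detect}
|\langle u_+,Au_-\rangle|\,Z\le\|\xi(A)\|+C\|QAP\|+CN^{-1/4}\|A\| .
\end{equation}
In particular, $Z\le C$.
\end{lemma}

\begin{proof}
We have $\|Q_1\Psi\|^2=\langle\cN_\perp\rangle/N\le C/N$, so replacing $A$ by $PAP$ in
\eqref{eq:mean} costs at most $CN^{-1/2}\|A\|$. With $A_{ij}=\langle u_i,Au_j\rangle$,
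\begin{align*}
\dG(PAP)&=A_{11}\cN_1+A_{22}\cN_2+A_{12}(a_1^\dagger a_2+a_2^\dagger a_1),\\
\langle u_+,Au_+\rangle&=\tfrac12(A_{11}+A_{22})+A_{12}.
\end{align*}
The reflection exchanges $u_1$ and $u_2$, so $\langle\cN_1\rangle=\langle\cN_2\rangle=N/2+O(1)$.
Since $\|a_1^\dagger a_2+a_2^\dagger a_1\|\le N$ on $\gH^N$, \eqref{eq:mean} follows.

If $A_{++}=0$, then $\dG(PAP)=A_{+-}(\cN_1-\cN_2)+A_{--}\cN_-$. Under the reflection,
$(\cN_1-\cN_2)\Psi$ is odd and $\cN_-\Psi$ is even. These vectors are thus orthogonal, and
\[
|A_{+-}|\,Z\le\|\xi(PAP)\|\le\|\xi(A)\|+\|\xi(QAP+PAQ)\|+\|\xi(QAQ)\| .
\]
Now $\dG(QAP)=\sum_{j=1,2}a^\dagger(QAu_j)a_j$, and $\dG(PAQ)$ is its adjoint. The usual bounds on
creation and annihilation operators give
\[
\|\xi(QAP+PAQ)\|\le4\|QAP\|\,\langle\cN_\perp+1\rangle^{1/2},\qquad
\|\xi(QAQ)\|\le N^{-1/2}\|A\|\,\|\cN_\perp\Psi\| .
\]
Proposition~\ref{pro:apriori} then implies \eqref{eq:detect}. Taking $A=f_k$, squaring and
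integrating, we get $\kappa Z^2\le C$. By Lemma~\ref{lem:one}(ii), $Z\le C$.
\end{proof}

\section{Uncertainty principle and lower bound}\label{sec:lower}

\begin{proposition}[\textbf{Energy lower bound}]\label{pro:lower}\mbox{}\\
For every even $M\geq2$,
\[
E(N)\ge N\EH-\frac\lambda2\kappa+\cB_M+cZ^2-Ct_M-o(1).
\]
\end{proposition}

\begin{proof}
For $n\le M$, set
\[
B_n=\sqrt2\,\ketbra{u_{j(n)}}{v_n},\qquad X_n=\xi(B_n+B_n^*),\qquad Y_n=\xi(B_n^*-B_n),
\]
and $G_n(k)=\langle u_+,f_kv_n\rangle$. Let $(e_n)$ be the canonical basis of $\R^M$ and define
$G:\R^M\to L^2(\nu)$ by $Ge_n=G_n$. By \eqref{eq:K}, $G^*G=K_M$, so $\|G\|^2\le w(0)$.

\medskip
\noindent\textbf{Step 1: commutators.}
Let $A$ be bounded and symmetric. As $S=B_n^*-B_n$ is antisymmetric,
\[
2\langle\xi(A),Y_n\rangle=N^{-1}\big\langle[\dG(A),\dG(S)]\big\rangle
=N^{-1}\big\langle\dG([A,S])\big\rangle .
\]
Since $B_nP=0$, the symmetric operator $[A,S]$ satisfies
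\[
P[A,S]P=\sqrt2\,\big(\ketbra{PAv_n}{u_{j(n)}}+\ketbra{u_{j(n)}}{PAv_n}\big).
\]
Applying \eqref{eq:mean} to $[A,S]$, we find
\[
\big|\langle\xi(A),Y_n\rangle-\langle u_+,Av_n\rangle\big|
\le\sqrt2\,|\langle u_{j'(n)},Av_n\rangle|+CN^{-1/2}\|A\| .
\]
For $A=B_m+B_m^*$ we have $Av_n=\sqrt2\,\delta_{mn}u_{j(n)}$. For $A=f_k$ we use
Lemma~\ref{lem:one}(i). This gives
\begin{equation}\label{eq:comm}
\langle X_m,Y_n\rangle=\delta_{mn}+o(1),\qquad \langle\xi(f_k),Y_n\rangle=G_n(k)+o(1).
\end{equation}

\noindent\textbf{Step 2: the energy dominates a sum of squares.}
From $2\xi(B_n)=X_n-Y_n$ and \eqref{eq:comm},
\[
\|\xi(B_n)\|^2=\tfrac14\big(\|X_n\|^2+\|Y_n\|^2\big)-\tfrac12+o(1).
\]
On the other hand $2\cN_{j(n)}\le N+|\cN_1-\cN_2|$, and all the number operators involved
commute. Hence
\[
\|\xi(B_n)\|^2=\frac2N\big\langle(\cN_{j(n)}+1)\cN_{v_n}\big\rangle
\le\langle\cN_{v_n}\rangle+\frac{2+N^{1/2}Z}{N}\,\|\cN_\perp\Psi\|
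=\langle\cN_{v_n}\rangle+o(1),
\]
by Proposition~\ref{pro:apriori} and $Z\le C$. Moreover, \eqref{eq:spec} and
$\langle\cN_\perp\rangle\le C$ give
\[
\langle\dG(h)\rangle\ge\langle\dG(\Pi h\Pi)\rangle
=\sum_{n=1}^M\eps_n\langle\cN_{v_n}\rangle+o(1).
\]
Finally, \eqref{eq:mean} and Lemma~\ref{lem:one}(i) give
$N^{-1}\int\langle\dG(f_k^2)\rangle\,d\nu=\tr K+o(1)$. We insert these four relations in
\eqref{eq:id2}. To write the result, let $\gL=\R^M\oplus L^2(\nu)$ and
\[
\bq=\Big((\eps_n^{1/2}X_n)_{n\le M},\ \big(\sqrt{2\lambda}\,\xi(f_k)\big)_{k}\Big)\in\gL\otimes\gH^N,
\qquad \bp=(\eps_n^{1/2}Y_n)_{n\le M}\in\R^M\otimes\gH^N .
\]
Then
\begin{equation}\label{eq:squares}
E(N)-N\EH\ge\frac14\big(\|\bq\|^2+\|\bp\|^2\big)-\frac12\tr D-\frac\lambda2\tr K-o(1).
\end{equation}

\noindent\textbf{Step 3: the uncertainty principle.}
Define $J:\R^M\to\gL$ by
\[
J\zeta=\big(D\zeta,\ \sqrt{2\lambda}\,GD^{1/2}\zeta\big),\qquad\text{so that}\qquad
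J^*J=D^2+2\lambda D^{1/2}K_MD^{1/2}>0 .
\]
The map $U=J|J|^{-1}$ is an isometry. We let it act on the first factor of $\R^M\otimes\gH^N$.
By \eqref{eq:comm}, the partial scalar product over $\gH^N$ of $\bq$ with $\eps_n^{1/2}Y_n$ equals
$Je_n+o(1)$ in $\gL$. Therefore
\[
\langle\bq,U\bp\rangle=\sum_{n=1}^M\langle Je_n,Ue_n\rangle+o(1)=\tr|J|+o(1),
\]
that is,
\[
\|\bq\|^2+\|\bp\|^2=2\tr|J|+\|\bq-U\bp\|^2+o(1).
\]
Since $\tr K=\kappa+\tr K_M+\tr(\Pi_>K)$, we deduce from \eqref{eq:squares} and
Lemma~\ref{lem:one}(iii) that
\begin{equation}\label{eq:rem}
E(N)-N\EH\ge\cB_M-\frac\lambda2\kappa+\frac14\|\bq-U\bp\|^2-Ct_M-o(1).
\end{equation}

\noindent\textbf{Step 4: the remainder controls the variance.}
Define $\Lambda:\gL\to L^2(\nu)$ by
$\Lambda(\zeta,\varphi)=(2\lambda)^{-1/2}\varphi-GD^{-1/2}\zeta$. Then $\Lambda J=0$, hence
$\Lambda U=0$. Also $\|\Lambda\|\le C$, uniformly in $M$, because $D\ge\eps_1$. Now
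\[
(\Lambda\bq)(k)=\xi(A_k)\qquad\text{with}\qquad A_k=f_k-\sum_{n=1}^MG_n(k)(B_n+B_n^*),
\]
and so
\begin{equation}\label{eq:Ak}
\int\|\xi(A_k)\|^2\,d\nu=\|\Lambda(\bq-U\bp)\|^2\le C\|\bq-U\bp\|^2 .
\end{equation}
The operator $A_k$ is symmetric, with norm bounded uniformly in $N$ and $k$. It satisfies
$PA_kP=Pf_kP$ and $\Pi_>A_kP=\Pi_>g_kP$. For $n\le M$ we have
$\sqrt2\,G_n(k)=\langle u_1+u_2,f_kv_n\rangle$, so by Lemma~\ref{lem:one}(i)
\[
\langle v_n,A_ku_{j'(n)}\rangle=-\langle v_n,A_ku_{j(n)}\rangle
=\langle v_n,f_ku_{j'(n)}\rangle=o(1).
\]
Thus $\|QA_kP\|\le\|\Pi_>g_kP\|_2+o(1)$. We apply \eqref{eq:detect} to $A_k$, square and
integrate. By \eqref{eq:K}, \eqref{eq:Ak} and Lemma~\ref{lem:one}(iii),
\[
\kappa Z^2\le C\|\bq-U\bp\|^2+Ct_M+o(1).
\]
As $\kappa\ge c$, inserting this in \eqref{eq:rem} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Energy upper bound}

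Let $E_M(N)$ be the infimum of $\langle\psi,H_N\psi\rangle$ over normalized
$\psi\in(P+\Pi)^{\otimes N}\gH^N$. Then $E(N)\le E_M(N)$ and $E_0(N)=\Etwo$. In the trial state
we treat $u_-$ as one more excited mode above $u_+$, with energy zero.

\begin{proposition}[\textbf{Energy upper bound}]\label{pro:upper}\mbox{}\\
For every even $M\ge0$,
\[
E_M(N)\le N\EH-\frac\lambda2\kappa+\cB_M+o(1).
\]
\end{proposition}

\begin{proof}
Put $v_0=u_-$, $\widetilde D=0\oplus D$ and
$\widetilde K=(\langle v_m,Kv_n\rangle)_{m,n=0}^M$. The first row and column of
$\widetilde D^{1/2}\widetilde K\widetilde D^{1/2}$ vanish, so
\begin{equation}\label{eq:zero}
\cB(\widetilde D,\widetilde K)=\cB_M-\frac\lambda2\kappa .
\end{equation}
It suffices to prove the claim along a subsequence of any given subsequence. We may therefore
assume that $\widetilde K$ converges to a matrix $K^\infty\ge0$. On the Fock space over
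$\R^{M+1}$, with annihilators $b_0,\dots,b_M$ and number operator $\cN$, consider
\[
\mathbb H=\sum_{m,n}(\widetilde D+\lambda K^\infty)_{mn}\,b_m^\dagger b_n
+\frac\lambda2\sum_{m,n}K^\infty_{mn}\big(b_m^\dagger b_n^\dagger+b_mb_n\big).
\]
This operator does not depend on $N$. In the representation $b_n=(z_n+\partial_{z_n})/\sqrt2$,
\[
\mathbb H=-\tfrac12\nabla\cdot\widetilde D\nabla
+\tfrac12z\cdot(\widetilde D+2\lambda K^\infty)z-\tfrac12\tr(\widetilde D+\lambda K^\infty).
\]
For $\eta>0$, the operator $\mathbb H+\eta\cN$ is the same harmonic oscillator with
$\widetilde D+\eta$ in place of $\widetilde D$. The substitution
$z=(\widetilde D+\eta)^{1/2}z'$ shows that it has a Gaussian ground state, with energy
$\cB(\widetilde D+\eta,K^\infty)$. Since $\pm\mathbb H\le C_M(\cN+1)$, truncating this Gaussian at a
large particle number changes its energy arbitrarily little. We thus find a normalized
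$\Phi=\Phi_0\oplus\cdots\oplus\Phi_I$ with finitely many particles, independent of $N$, such that
\begin{equation}\label{eq:Phi}
\langle\Phi,\mathbb H\Phi\rangle\le\cB(\widetilde D+\eta,K^\infty)+\eta .
\end{equation}

Identify $\R^{M+1}$ with the span of $v_0,\dots,v_M$, and take the normalized trial state
\[
\psi=\sum_{i=0}^I\frac{(a_+^\dagger)^{N-i}}{\sqrt{(N-i)!}}\,\Phi_i .
\]
We evaluate \eqref{eq:id1} in $\psi$. By \eqref{eq:spec} and $\mu_--\mu_+\to0$, the term $\dG(h)$
converges to the expectation of $\sum\widetilde D_{mn}b_m^\dagger b_n$ in $\Phi$. With $v_+=u_+$,
the interaction contributes the expectation of the finite sum
\[
\frac\lambda{2(N-1)}\sum_{m,n,p,q\in\{+,0,\dots,M\}}W_{mnpq}\,
a^\dagger(v_m)a^\dagger(v_n)a(v_p)a(v_q),
\]
whose coefficients $W_{mnpq}=\int\langle v_m,f_kv_p\rangle\langle v_n,f_kv_q\rangle\,d\nu$ are
bounded. In this expectation each $a_+$ or $a_+^\dagger$ yields a factor $\sqrt N(1+O(N^{-1}))$,
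and the other operators act on $\Phi$ as $b_n$ or $b_n^\dagger$. Terms with at most one index $+$
are therefore $o(1)$. Terms with $m=p=+$ or $n=q=+$ vanish, and these include all terms with
three or four indices $+$. What remains is
\[
W_{mn++}=W_{++mn}=W_{m++n}=W_{+mn+}=\widetilde K_{mn},\qquad 0\le m,n\le M .
\]
Hence $\langle\psi,H_N\psi\rangle-N\EH\to\langle\Phi,\mathbb H\Phi\rangle$. We use \eqref{eq:Phi},
let $\eta\to0$, and conclude by \eqref{eq:zero} and the continuity of $\cB$ on non-negative
matrices.
\end{proof}

\subsection{The two-mode energy}

\begin{proposition}[\textbf{Two-mode energy}]\label{pro:two}
\[
\Etwo=N\EH-\frac\lambda2\kappa+o(1).
\]
\end{proposition}

\begin{proof}
The upper bound is Proposition~\ref{pro:upper} with $M=0$. For the lower bound, let
$F_k=Pf_kP$. The compression of $2\sum_{i<j}f_k(x_i)f_k(x_j)$ to $P^{\otimes N}\gH^N$ is
\[
\dG(F_k)^2-\dG(F_k^2)\ge-N\|F_k\|^2 .
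\]
In the basis $u_+,u_-$, the diagonal entries of $F_k$ are $0$ and
\[
\int f_k\,(u_-^2-u_+^2)\,dx=-2\int f_k\,u_1u_2\,dx=o(1).
\]
Hence $\|F_k\|\le|\langle u_+,f_ku_-\rangle|+o(1)$, and $\int\|F_k\|^2d\nu\le\kappa+o(1)$. The
claim follows from \eqref{eq:id1} and $h\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For every even $M\ge2$, Propositions~\ref{pro:lower}, \ref{pro:upper} and~\ref{pro:two} give
\[
cZ^2-Ct_M-o(1)\le E(N)-\Etwo-\cB_M\le o(1).
\]
Together with Lemma~\ref{lem:one}(iv), this shows that
\[
\limsup_{N\to\infty}Z^2\le Ct_M,\qquad
\limsup_{N\to\infty}\big|E(N)-\Etwo-\Eb\big|\le C\big(t_M+\sqrt{t_M}\big).
\]
The left-hand sides do not depend on $M$, and $t_M\to0$ as $M\to\infty$. \qed

\appendix

\section{The one-body Hartree problem}

The following is the qualitative part of \cite[Theorems~2.1 and~2.2, Lemma~4.2]{OR}. Let $u_0$ be
the Hartree minimizer of mass $1/2$ in the single well $|x|^s$. Let
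$\omega_0<\omega_1\le\omega_2\le\cdots\to\infty$ be the eigenvalues, with multiplicity, of
$-\Delta+|x|^s+\lambda w*u_0^2$.

\begin{theorem}[\textbf{Olgiati--Rougerie}]\label{thm:onebody}\mbox{}\\
Fix $\lambda>0$. For large $L$, the operator $\hMF$ has a real orthonormal eigenbasis
$u_+,u_-,u_3,\dots$ with the following properties. Its eigenvalues are listed in non-decreasing
order, except that excited eigenvalues with a common limit in (ii) may be permuted.
\begin{itemize}
\item[(i)] Under $x_1\mapsto-x_1$, the function $u_+$ is even and $u_-$ is odd.
\item[(ii)] As $L\to\infty$, $\mu_\pm\to\omega_0$ and
$\mu_{2\alpha+1},\mu_{2\alpha+2}\to\omega_\alpha$ for each $\alpha\ge1$.
\item[(iii)] As $L\to\infty$, for each $\alpha\ge1$ the functions \eqref{eq:modes} satisfy
\[
\int_{x_1<0}\big(u_1^2+u_{r,\alpha}^2\big)+\int_{x_1>0}\big(u_2^2+u_{\ell,\alpha}^2\big)\to0 .
\]
\end{itemize}
\end{theorem}

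Any such basis may be used in \eqref{eq:Ebog}. Item (ii) and the ordering give \eqref{eq:spec},
with $\eps_{2\alpha-1}=\eps_{2\alpha}=\omega_\alpha-\omega_0$.

\section{Estimates on the cutoff and on the two wells}\label{app:est}

\begin{lemma}[\textbf{Truncating the Bogoliubov energy}]\label{lem:trunc}\mbox{}\\
Let $D\ge0$ be any self-adjoint operator with an orthonormal eigenbasis $(\varphi_n)$, and let
$K\ge0$ be any trace class operator. Then $\cB(D,K)$ is finite. If $\pi$ projects onto the span
of finitely many $\varphi_n$, then
\[
|\cB(D,K)-\cB(\pi D\pi,\pi K\pi)|\le\lambda\sqrt{\theta\,\tr K},\qquad
\theta=\tr\big((1-\pi)K\big).
\]
\end{lemma}

\begin{proof}
Let $\Omega=(D^2+2\lambda D^{1/2}KD^{1/2})^{1/2}$, the sum being taken in the sense of forms. It
has the same domain as $D$, and $R=\Omega-D\ge0$ by operator monotonicity of the square root. In
the basis $(\varphi_n)$,
\[
\Omega_{nn}\le\|\Omega\varphi_n\|=\big(D_{nn}^2+2\lambda D_{nn}K_{nn}\big)^{1/2}
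\le D_{nn}+\lambda K_{nn}.
\]
Thus $0\le R_{nn}\le\lambda K_{nn}$, and $R$ extends to a non-negative trace class operator. As
$\pi$ commutes with $D$, we have
\begin{align*}
2\cB(\pi D\pi,\pi K\pi)&=\|\Omega\pi\|_1-\tr\big(\pi(D+\lambda K)\pi\big),\\
2\cB(D,K)&=\|\pi\Omega\pi\|_1-\tr\big(\pi(D+\lambda K)\pi\big)
+\tr\big((1-\pi)(R-\lambda K)\big).
\end{align*}
The last trace is at most $\lambda\theta$ in absolute value. The two trace norms differ by at
most
\[
\|(1-\pi)\Omega\pi\|_1=\|(1-\pi)R\pi\|_1\le\|(1-\pi)R^{1/2}\|_2\,\|R^{1/2}\|_2
\le\lambda\sqrt{\theta\,\tr K}.
\]
Since $\theta\le\tr K$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
(i) Apply the Cauchy--Schwarz inequality on each half-space and use
Theorem~\ref{thm:onebody}(iii).

\medskip
(ii) We have $\int\VDW u_1^2\le\mu_-\le C$, and $\VDW=|x-x_L|^s$ for $x_1\geq0$. Hence, uniformly
in $\rho>0$,
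\begin{equation}\label{eq:tight}
\int_{|x-x_L|>\rho}u_1^2\le C\rho^{-s}+o(1),
\end{equation}
and likewise for $u_2$ around $-x_L$. For $\rho=L/4$, the distance between the two balls
eventually exceeds the range of $w$. So, for any normalized $\varphi,\chi\in L^2(\R^d)$,
\begin{equation}\label{eq:cross}
\big\langle u_1\varphi,\,w*(u_2\chi)\big\rangle=o(1),
\end{equation}
uniformly in $\varphi$ and $\chi$. Since $2u_+u_-=u_1^2-u_2^2$, this and the reflection symmetry
give
\[
\kappa=\big\langle u_+u_-,w*(u_+u_-)\big\rangle=\tfrac12\langle u_1^2,w*u_1^2\rangle+o(1).
\]
By \eqref{eq:tight}, a ball of fixed radius carries half the mass of $u_1^2$. Cover it by a fixed
number of cubes, so small that $w(x-y)\ge w(0)/2$ for $x,y$ in the same cube. One of the cubes
carries a mass at least $c$. As $w\ge0$, we conclude that $\kappa\ge c$.

\medskip
(iii) The first inequality holds because $\Pi_>f_ku_+=\Pi_>g_ku_+$. Let $u\in\{u_+,u_-\}$. The
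potential in $\hMF$ is non-negative, $|g_k|\le\sqrt2$ and $|\nabla g_k|\le\sqrt2|k|$. Hence the
quadratic form of $h\le\hMF$ at $g_ku$ is at most $4\mu_-+4|k|^2$. By \eqref{eq:spec},
\[
\|\Pi_>g_ku\|^2\le C\min\Big\{1,\frac{1+|k|^2}{\eps_{M+1}}\Big\},
\]
and we integrate in $k$.

\medskip
(iv) The operator $P_rhP_r$ is diagonal in the basis $(u_{r,\alpha})$. Moreover
$K_{11}=\frac12\int\ketbra{g_ku_1}{g_ku_1}\,d\nu$ has trace $w(0)/2$, and
$\tr(\Pi_>K_{11})\le Ct_M$ by (iii). The same holds on the left. We apply Lemma~\ref{lem:trunc}
to the two terms of \eqref{eq:Ebog}, with $\pi=\Pi P_r$ and $\pi=\Pi P_\ell$. Since $\cB$ is
additive under direct sums,
\[
|\Eb-\cB(D',K')|\le C\sqrt{t_M},
\]
where $D'$ and $K'$ are the $M\times M$ matrices
\[
D'_{mn}=\delta_{mn}\langle v_n,hv_n\rangle,\qquad
K'_{mn}=\tfrac12\,\delta_{j(m)j(n)}\big\langle u_{j(m)}v_m,\,w*(u_{j(n)}v_n)\big\rangle .
\]
By \eqref{eq:spec}, $D'=D+o(1)$. By (i), $u_+v_n=u_{j(n)}v_n/\sqrt2+o(1)$ in $L^1$. Together with
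\eqref{eq:cross}, this gives
\[
(K_M)_{mn}=\big\langle u_+v_m,w*(u_+v_n)\big\rangle=K'_{mn}+o(1).
\]
The function $\cB$ is uniformly continuous on bounded sets of non-negative $M\times M$ matrices,
so $\cB(D',K')=\cB_M+o(1)$.
\end{proof}

\end{document}
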